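# A short proof of Orlicz smoothing, well-posedness and criticality for fractional Hermite heat equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of the three main theorems of Bhimani, Majdoub and Manna on the equation $\partial_tu+(-\Delta+\varrho|x|^2)^\beta u=f(u)$ in Orlicz spaces. The smoothing estimate follows from one application of Jensen's inequality. The well-posedness theory follows from one pointwise estimate for a truncated equation. Criticality follows from the inequality $f(u)^2\le f(ku)$. The proofs give the same or better constants under the same or weaker hypotheses, and they settle a uniqueness question left open by those authors.

## 1. Known results and what is new

Let $d\ge1$, $\varrho>0$, $0<\beta\le1$ and $H=-\Delta+\varrho|x|^2$ on $\mathbb R^d$. We consider

$$\partial_tu+H^\beta u=f(u),\qquad u(0)=u_0 .$$

For the classical heat equation, Fujishima, Hisa and Laister [FHL] proved a smoothing estimate between general Orlicz spaces. They deduced well-posedness for nonlinearities of arbitrarily rapid growth and showed that $f$ is a critical Young function. Bhimani, Majdoub and Manna [BMM] extended these results to $H^\beta$ in their Theorems A, B and C. They also shortened the smoothing proof, and obtained exponential decay and an explicit nonexistence threshold. Theirs are the simplest proofs I know of in this generality.

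We prove all three theorems in their detailed forms, namely [BMM, Theorems 3.1, 3.9, 3.11, 3.16 and Corollaries 3.2–3.4, 3.10]. We also prove the threshold result [BMM, Lemma 7.6]. No result of [BMM] or [FHL] is used.

| | Proof in [BMM] | Proof here |
|---|---|---|
| A | O'Neil's convolution theorem, Orlicz norms of kernels, complementary functions and Hölder's inequality | Jensen's inequality |
| B | Four fixed-point constructions, a completeness lemma for barrier sets, and separate arguments for dependence, comparison and sign | One globally Lipschitz equation and one pointwise estimate |
| C | Regular-variation lemmas imported from [FHL], differential inequalities for two auxiliary integrands, and monotone iteration | The inequality $f(u)^2\le f(ku)$ and comparison of powers of $t$ |

The shorter proofs also give the following improvements.

- The smoothing constant is halved, and the basic estimate needs no compatibility assumption.
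- The comparison principle holds without monotonicity of $f$.
- Criticality needs no regular variation.
- In Theorem C, uniqueness in $C([0,T),M_\Phi)$ needs no extra condition on $\Phi$ near $0$. This is listed as open in [BMM, §9], even for the classical heat equation.

Apart from the assertions about exponential decay and Theorem B(d), the proofs also apply when $\varrho=0$, with the Gaussian in place of Mehler's kernel.

**Credit.** Jensen's inequality is the classical route to Orlicz contractivity [FGZ, Lemma C.1], and it is a standard tool for semilinear heat equations [RS, FI, MS]. The point here is that it gives the whole two-space estimate. Truncation and integrating factors are standard devices. Restarting a solution along its compact orbit is due to Brezis and Cazenave [BC], and is also used in [FHL, BMM]. The condition $f(u)^2\le f(ku)$ is the $\Delta^2$-condition of [KR]. The boundedness argument in C(a) adapts that of [FHL, BMM]. Lemma 2 is a well-known necessary condition (see [Su, MP, BMM]), and the proof of C(d) condenses an argument of [FHIL, BMM].

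## 2. Statements

Write $S_t=e^{-tH^\beta}$, and let $p_t$ be the convolution kernel of $e^{-t(-\Delta)^\beta}$. Put

$$a=\frac d{2\beta},\qquad \lambda_\beta=(d\sqrt\varrho\,)^\beta,\qquad \kappa=\max\{1,p_1(0)\},\qquad m(t)=\min\{1,2^{d/2}e^{-\lambda_\beta t}\}.$$

### Orlicz spaces

A *Young function* is a convex, lower semicontinuous $\Phi:[0,\infty)\to[0,\infty]$ with $\Phi(0)=0$ that is not identically $0$ or $\infty$ on $(0,\infty)$. We set $\Phi(\infty)=\infty$. It is an *$N$-function* if it is finite and positive on $(0,\infty)$, and $\Phi(u)/u$ tends to $0$ at $0$ and to $\infty$ at $\infty$. We use these textbook facts [AF, Ch. 8; RR].

- The inverse $\Phi^{-1}(x)=\max\{u:\Phi(u)\le x\}$ is finite, continuous, nondecreasing and concave on $[0,\infty)$, and positive for $x>0$. In particular, $x/\Phi^{-1}(x)$ is nondecreasing.
- The space $L_\Phi$ is a Banach lattice, continuously embedded in $L^1_{\rm loc}$. Its norm $\|\cdot\|_\Phi$ has unit ball $\{\varphi:\int\Phi(|\varphi|)\le1\}$. The space $L^\infty$ is the case $\Phi^{-1}\equiv1$.
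- Let $L^0_\Phi$ be the closure of $C_c^\infty$ in $L_\Phi$, and let $M_\Phi=\{\varphi:\int\Phi(k|\varphi|)<\infty\text{ for all }k>0\}$. For $N$-functions, $M_\Phi=L_\Phi^0$.

Young functions $\Phi,\Psi$ are *compatible* if, for some $b\in(0,1]$ and some Young function $\Theta$,

$$b\,x\Psi^{-1}(x)\le\Phi^{-1}(x)\Theta^{-1}(x)\le x\Psi^{-1}(x)\qquad(x\ge0).$$

**Theorem A.** *Let $\Phi,\Psi$ be Young functions, and put $R(x)=\sup_{0<y\le x}\Phi^{-1}(y)/\Psi^{-1}(y)$.*

*(a) We have $e^{-\lambda_\beta t}\le\|S_t\|_{\Phi\to\Phi}\le m(t)$ and $S_tM_\Phi\subset M_\Phi$. For $\varphi\in L_\Phi^0$, $\|S_t\varphi-\varphi\|_\Phi\to0$ as $t\to0$. Thus $S_t$ is a $C_0$-semigroup of contractions on $M_\Phi$ if $\Phi$ is an $N$-function.*

*(b) For $t>0$,*

$$\|S_t\|_{\Phi\to\Psi}\le\kappa R(t^{-a}).$$

*For compatible pairs, $R\le b^{-1}\Phi^{-1}/\Psi^{-1}$. For the target $L^\infty$, $R=\Phi^{-1}$.*

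*(c) For $0<\theta<1$, the bound in (b) may be multiplied by $2^{d/2}\theta^{-a}e^{-(1-\theta)\lambda_\beta t}$. For $t\ge1$,*

$$\|S_t\|_{\Phi\to\Psi}\le\kappa2^{d/2}R(1)e^{-\lambda_\beta(t-1)},$$

*and the rate $\lambda_\beta$ cannot be improved.*

*(d) If $R$ is finite and unbounded, then $\|S_t\varphi\|_\Psi=o(R(t^{-a}))$ as $t\to0$, uniformly on compact subsets of $L^0_\Phi$.*

Part (d) covers compatible pairs with $\Psi^{-1}/\Phi^{-1}\to0$ at infinity. It also covers the target $L^\infty$ whenever $\Phi$ is finite.

### Solutions

An *integral solution* on $(0,T)$ is a measurable, a.e. finite function $u$ such that

$$u(t)=S_tu_0+\int_0^tS_{t-s}f(u(s))\,ds\tag{1}$$

a.e. in $\mathbb R^d\times(0,T)$, with absolutely convergent kernel integrals. It is *mild* if also $u\in C([0,T),M_\Phi)$ and $u(0)=u_0$. It is *bounded mild* if moreover $u\in L^\infty_{\rm loc}((0,T),L^\infty)$.

Let $\ell(r)$ be the Lipschitz constant of $f$ on $[-r,r]$, and put $\alpha(t)=\Phi^{-1}(t^{-a})$.

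**Theorem B.** *Let $\Phi$ be an $N$-function, and let $f$ be locally Lipschitz with $f(0)=0$. Suppose that, for some $\lambda>0$,*

$$\int_0^1\ell(\lambda\alpha(t))\,dt=\frac1a\int_1^\infty x^{-1-1/a}\ell(\lambda\Phi^{-1}(x))\,dx<\infty.\tag{2}$$

*All data below belong to $M_\Phi$.*

*(a) The data in any compact set $\mathcal K\subset M_\Phi$ have bounded mild solutions on a common interval $[0,T)$, and these satisfy*

$$|u(t)|\le2S_t|u_0|,\qquad |u(t)-v(t)|\le2S_t|u_0-v_0|.$$

*Consequently $\|u(t)\|_\infty=o(\alpha(t))$ as $t\to0$, uniformly on $\mathcal K$, and*

$$\|u(t)-v(t)\|_\Phi+\alpha(t)^{-1}\|u(t)-v(t)\|_\infty\le2(1+\kappa)\|u_0-v_0\|_\Phi .$$

*(b) Any two bounded mild solutions with $u_0\le v_0$ satisfy $u\le v$ while both exist. In particular, such solutions are unique and preserve sign. If the maximal existence time $T^*$ is finite, then $\|u(t)\|_\infty\to\infty$ as $t\uparrow T^*$.*

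*(c) Suppose that $I_0:=\int_0^\infty\ell(\lambda\alpha(t))\,dt<\infty$ and $\|u_0\|_\Phi\le\lambda e^{-I_0}/\kappa$. Then the solution is global, and $|u(t)|\le e^{I_0}S_t|u_0|\le\lambda\alpha(t)$.*

*(d) Suppose that $\int_0^1\ell(r)\,dr/r<\infty$. Then all data of sufficiently small norm have global solutions with $|u(t)|\le2S_t|u_0|$.*

In (c) and (d), put $A=e^{I_0}$ and $A=2$ respectively. Theorem A then gives the decay estimates

$$\|u(t)\|_\Phi\le A\,m(t)\|u_0\|_\Phi\quad(t\ge0),\qquad \|u(t)\|_\infty\le A\kappa2^{d/2}\Phi^{-1}(1)e^{-\lambda_\beta(t-1)}\|u_0\|_\Phi\quad(t\ge1).$$

The version of (c) in [BMM] assumes $I_0<1$ and has the larger constant $(1-I_0)^{-1}$ in place of $e^{I_0}$.

### Criticality

Write $g\lesssim h$ if $g(u)\le h(ku)$ for some $k>0$ and all large $u$. Put $F(u)=\int_u^\infty ds/f(s)$. The hypotheses of [BMM] are the following.

- **(C)** $f\in C^1(\mathbb R)$, $uf(u)\ge0$, $f>0$ on $(0,\infty)$, and $f$ is convex on $[0,\infty)$.
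- **(Λ)** $\ell(u)\le Cf'(u)$ for large $u$.
- **(G)** $F$ is finite on $(0,\infty)$, $f'F$ has a finite limit at infinity, and there is $\rho\in(0,\infty]$ such that $(\log f)'(ku)/(\log f)'(u)\to k^{\rho-1}$ as $u\to\infty$, for every $k>1$.

**Theorem C.** *Assume (C) and $f^2\lesssim f$. Under (C), the latter condition follows from (G).*

*(a) If (Λ) holds and $\Phi$ is an $N$-function with $f\lesssim\Phi$, then (2) holds for some $\lambda$, so Theorem B applies. Moreover, every mild solution is bounded mild, and hence unique.*

*(b) If $\Phi$ is a Young function with $\Phi\lesssim f$, then some compactly supported $u_0\ge0$ in $L_\Phi$ has no nonnegative integral solution on any interval $(0,T)$.*

*(c) In (a), suppose also that $\ell\le Cf'$ on $(0,\infty)$, that $f'(0)=0$, and that $\int_0^1x^{-1-1/a}f'(\lambda_0\Phi^{-1}(x))\,dx<\infty$ for some $\lambda_0>0$. Then $I_0<1$ for all small $\lambda$.*

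*(d) Assume (G), and put*

$$c_\theta=\int|y|^{2\beta\theta}p_1(y)\,dy,\qquad\gamma_0=\sup_{0<\theta<1}c_\theta^{-1/\theta}.$$

*If $0<\gamma<\gamma_0$, $u_0\ge0$, and $u_0(x)\ge F^{-1}(\gamma|x|^{2\beta})$ near $0$, then there is no nonnegative integral solution on any interval $(0,T)$.*

The stable moments $c_\theta$ are classically finite for $\theta<1$, and $\gamma_0$ is the constant of [BMM]. Part (d) is not needed for (a)–(c).

## 3. The kernel

Put $\omega=\sqrt\varrho$. By Mehler's formula [Th], $e^{-sH}$ has the kernel

$$\mathsf M_s(x,y)=\Big(\frac{\omega}{2\pi\sinh2\omega s}\Big)^{d/2}\exp\Big(-\frac\omega4\big[|x+y|^2\tanh\omega s+|x-y|^2\coth\omega s\big]\Big).$$

Since $\sinh z\ge z$ and $z\coth z\ge1$, it is at most $(4\pi s)^{-d/2}e^{-|x-y|^2/(4s)}$. The bracket is a nonnegative quadratic polynomial in $y$ with leading term $2|y|^2\coth2\omega s$. Completing the square gives

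$$\int\mathsf M_s(x,y)\,dy\le(\cosh2\omega s)^{-d/2}\le\min\{1,2^{d/2}e^{-d\omega s}\}.$$

Let $\eta_t$ be the probability measure on $(0,\infty)$ with $\int e^{-\sigma s}\eta_t(ds)=e^{-t\sigma^\beta}$ for $\sigma\ge0$. By Bochner subordination [SSV], $S_t$ has the kernel $K_t=\int\mathsf M_s\,\eta_t(ds)$. This kernel is positive and symmetric, and satisfies the Chapman–Kolmogorov identity. Integrating the two bounds above, and using $p_t(z)=t^{-a}p_1(t^{-1/(2\beta)}z)$, we get

$$K_t(x,y)\le p_t(x-y)\le\kappa t^{-a},\qquad\int K_t(x,y)\,dy\le m(t)\le1.\tag{3}$$

Jensen's inequality, with the missing mass placed at the value $0$, now gives

$$\Phi(S_tv)\le S_t\Phi(v)\qquad(v\ge0)\tag{4}$$

for every Young function $\Phi$. The same holds with $S_t/m(t)$ in place of $S_t$.

Finally, let $0\ne\psi\in C_c^\infty$, $q\in\{1,\infty\}$ and $\sigma=\|H\psi\|_q/\|\psi\|_q$. Contractivity on $L^q$ and the identity $\psi-e^{-sH}\psi=\int_0^se^{-\tau H}H\psi\,d\tau$ give

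$$\|e^{-sH}\psi-\psi\|_q\le\|\psi\|_q\min\{2,\sigma s\}\le4\|\psi\|_q(1-e^{-\sigma s}).$$

Integrating against $\eta_t$ yields

$$\|S_t\psi-\psi\|_q\le4t\,\|\psi\|_q^{1-\beta}\|H\psi\|_q^\beta.\tag{5}$$

For $q=\infty$ this bound holds at every point, because $e^{-sH}\psi$ is continuous.

## 4. Proof of Theorem A

**(b)** Let $\|\varphi\|_\Phi\le1$ and put $g=S_t\Phi(|\varphi|)$. By (3), $\int g\le1$ and $g\le M:=\kappa t^{-a}$. We may assume that $R(M)<\infty$. By (4) and the definition of $R$,

$$|S_t\varphi|\le\Phi^{-1}(g)\le R(M)\,\Psi^{-1}(g).$$

(Where $g=0$, use the continuity of the inverses.) Hence

$$\int\Psi\Big(\frac{|S_t\varphi|}{R(M)}\Big)\le\int g\le1,$$

that is, $\|S_t\varphi\|_\Psi\le R(M)$. For $c\ge1$ we have $\Phi^{-1}(cy)\le c\Phi^{-1}(y)$ and $\Psi^{-1}(cy)\ge\Psi^{-1}(y)$, so $R(cx)\le cR(x)$. Thus $R(M)\le\kappa R(t^{-a})$.

For a compatible pair and $0<y\le x$,

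$$\frac{\Phi^{-1}(y)}{\Psi^{-1}(y)}\le\frac y{\Theta^{-1}(y)}\le\frac x{\Theta^{-1}(x)}\le\frac1b\,\frac{\Phi^{-1}(x)}{\Psi^{-1}(x)}.$$

For $L^\infty$, take $\Psi^{-1}\equiv1$.

**(a)** Integrating (4) for $S_t/m(t)$ gives $\int\Phi(S_t|\varphi|/m(t))\le\int\Phi(|\varphi|)$. This proves the upper bound and the invariance of $M_\Phi$.

The space $L^1\cap L^\infty$ embeds continuously in $L_\Phi$, since $\Phi(\Phi^{-1}(1)u)\le u$ for $0\le u\le1$. So (5) gives strong continuity on $C_c^\infty$, and contractivity extends it to $L^0_\Phi$.

The ground state $h_0=e^{-\omega|x|^2/2}$ lies in every Orlicz space and satisfies $S_th_0=e^{-\lambda_\beta t}h_0$. This gives the lower bound, and also the sharpness in (c).

**(c)** By (a) and (b), $\|S_t\|_{\Phi\to\Psi}\le\kappa\,m(t-s)R(s^{-a})$ for $0<s\le t$. Take $s=\theta t$ and use $R(cx)\le cR(x)$, or take $s=1$.

**(d)** The operators $S_t/R(t^{-a}):L_\Phi\to L_\Psi$ have norm at most $\kappa$. They tend to $0$ on each $\psi\in C_c^\infty$, since $\|S_t\psi\|_\Psi\le\|\psi\|_\Psi$. A compact subset of $L_\Phi^0$ is covered by finitely many $\varepsilon$-balls centred in $C_c^\infty$, so the convergence is uniform on it. ∎

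## 5. Proof of Theorem B

We work in the Banach lattice $X=M_\Phi$, on which $S_t$ is a positive $C_0$-semigroup of contractions. Time integrals are Bochner integrals in $X$. Since $X$ embeds in $L^1_{\rm loc}$, they agree a.e. with the pointwise integrals, which converge absolutely.

### The pointwise estimate

**Lemma 1.** *Let $0\le L\in L^1(0,T)$ and $I(t)=\int_0^tL$. Suppose that*

$$z(t)=S_tz_0+\int_0^tS_{t-s}g(s)\,ds,$$

*where $z_0\in X$, $g\in L^1(0,T;X)$ and $|g(s)|\le L(s)|z(s)|$. Then*

$$z(t)\le e^{I(t)}S_tz_0^+\qquad\text{and}\qquad|z(t)|\le e^{I(t)}S_t|z_0|.$$

*Proof.* Put $y=e^Iz$. Inserting the formula for $z$ and using Fubini's theorem gives

$$\int_0^tL(s)S_{t-s}y(s)\,ds=(e^{I(t)}-1)S_tz_0+\int_0^t(e^{I(t)}-e^{I(s)})S_{t-s}g(s)\,ds.$$

Since $e^Ig+Ly\le L(|y|+y)=2Ly^+$, it follows that

$$y(t)=S_tz_0+\int_0^tS_{t-s}(e^Ig+Ly)(s)\,ds\le S_tz_0^++\int_0^t2L(s)S_{t-s}y^+(s)\,ds.$$

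The function $w(t)=e^{2I(t)}S_tz_0^+\ge0$ satisfies $w(t)=S_tz_0^++\int_0^t2L(s)S_{t-s}w(s)\,ds$. Subtracting, and using $y^+-w\le(y-w)^+$, we get

$$\|(y-w)^+(t)\|_\Phi\le\int_0^t2L(s)\|(y-w)^+(s)\|_\Phi\,ds.$$

Gronwall's lemma gives $y\le w$, which is the first claim. Applying it also to $-z$ gives the second. ∎

### The truncated equation

Choose a continuous *level* $r:(0,\infty)\to(0,\infty)$ such that $I(t):=\int_0^t\ell(r(s))\,ds$ is finite for all $t$. Put

$$f_t(\xi)=f\big(\max\{-r(t),\min\{\xi,r(t)\}\}\big).$$

Then $f_t$ maps $X$ to $X$, fixes $0$, and is globally Lipschitz with constant $\ell(r(t))$. By dominated convergence, $f_t(\varphi)$ is continuous in $t>0$ for each $\varphi\in X$.

For $\varphi\in X$, consider the map

$$u\mapsto S_t\varphi+\int_0^tS_{t-s}f_s(u(s))\,ds$$

on the Banach space of continuous $u:[0,\infty)\to X$ with finite norm $\sup_te^{-2I(t)}\|u(t)\|_\Phi$. It is a contraction, because $\int_0^tI'e^{2I}\le\frac12e^{2I(t)}$. Call its fixed point $U_t\varphi$. Then $U_t0=0$, and Lemma 1 gives

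$$U_t\varphi-U_t\psi\le e^{I(t)}S_t(\varphi-\psi)^+,\qquad|U_t\varphi-U_t\psi|\le e^{I(t)}S_t|\varphi-\psi|.\tag{6}$$

Suppose now that

$$e^{I(t)}\big\|S_t|\varphi|\big\|_\infty\le r(t)\qquad(0<t<T).\tag{7}$$

Then $|U_t\varphi|\le r(t)$, so the truncation is inactive. Hence $U_t\varphi$ is a bounded mild solution on $[0,T)$. Each existence statement now amounts to a choice of $r$.

### Existence

**(a)** Take $r=\lambda\alpha$, which is allowed by (2). Apply Theorem A(d) to the compact set $\{|\varphi|:\varphi\in\mathcal K\}$. It shows that, for small $T$, we have $e^{I(T)}\le2$ and (7) for all $\varphi\in\mathcal K$. The estimates follow from (6) and Theorem A.

**(c)** Take $r=\lambda\alpha$ again. By Theorem A(b), the smallness assumption gives (7) with $T=\infty$.

**(d)** Put $r_0(t)=\alpha(\min\{t,1\})e^{-\lambda_\beta t}$. By Theorem A(b),(c), $\|S_t\|_{\Phi\to\infty}\le C_1r_0(t)$ with $C_1=\kappa2^{d/2}e^{\lambda_\beta}$. Take $r=\varepsilon r_0$ with $0<\varepsilon\le\lambda$. Then

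$$I(\infty)\le\int_0^1\ell(\varepsilon\alpha(t))\,dt+\frac1{\lambda_\beta}\int_0^{\varepsilon\alpha(1)}\frac{\ell(s)}s\,ds.$$

The Dini condition forces $\ell(0+)=0$, so both terms tend to $0$ with $\varepsilon$, by dominated convergence. Fix $\varepsilon$ with $e^{I(\infty)}\le2$. Then (7) holds with $T=\infty$ whenever $\|\varphi\|_\Phi\le\varepsilon/(2C_1)$.

### Comparison, uniqueness and continuation

**(b)** Let $v$ be any bounded mild solution on $[0,T)$. Then $f(v)\in C((0,T),X)$, and

$$v(t)=S_{t-s}v(s)+\int_s^tS_{t-\sigma}f(v(\sigma))\,d\sigma\qquad(0<s\le t<T).\tag{8}$$

Indeed, (1) and Fubini's theorem give (8) for a.e. $(s,t)$, and both sides are continuous in $(s,t)$.

Let $U$ be defined with $r=\lambda\alpha$, and fix $T_1\in(0,T)$. Choose $\tau<T-T_1$ so that (a) applies on $[0,\tau)$ to the compact set $v([0,T_1])$. For $0<s\le T_1$, both $v(s+t)$ and $U_tv(s)$ solve the equation with datum $v(s)$. Both are uniformly bounded for $0\le t<\tau$, the second by $2\|v(s)\|_\infty$. Lemma 1 with constant $L$ shows that they coincide. Letting $s\to0$ and using (6), we obtain

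$$v(t)=U_tv_0\qquad(0\le t<\tau).$$

By (6), two solutions with ordered data are therefore ordered for small times. They remain ordered afterwards, by (8) and Lemma 1 with constant $L$. This gives uniqueness, and comparison with $0$ gives preservation of sign.

Finally, given $M>0$, take $r\equiv2M$ and choose $\tau_M>0$ with $\tau_M\ell(2M)\le\log2$. Then (7) holds on $(0,\tau_M)$ whenever $\|\varphi\|_\infty\le M$. A solution with $\|u(t)\|_\infty\le M$ can thus be continued to $[0,t+\tau_M)$, by concatenation and the semigroup property. If $T^*<\infty$, it follows that $\|u(t)\|_\infty>M$ for all $t>T^*-\tau_M$. ∎

## 6. Proof of Theorem C

Under (C), the restriction of $f$ to $[0,\infty)$ is a strictly increasing Young function. It satisfies $f(u)\ge f(1)u$ for $u\ge1$ and $f(u)\le f(1)u$ for $0\le u\le1$.

**(G) implies $f^2\lesssim f$.** Put $g=\log f$ and choose $k>1$ with $k^\rho>3$. Then $kg'(ku)\ge3g'(u)$ for large $u$. Integrating gives $g(ku)\ge3g(u)-C\ge2g(u)$ for large $u$, as required.

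From now on assume $f^2\lesssim f$. Iteration gives

$$f^N\lesssim f\qquad\text{for every }N>0.\tag{9}$$

### Well-posedness

**(a)** Put $\varepsilon=1/(1+a)$, so that $\varepsilon<1$ and $a\varepsilon<1$. By (Λ) and convexity, $u\ell(u)\le Cuf'(u)\le Cf(2u)$ for large $u$. By (9), $f^{1/\varepsilon}\lesssim\Phi$. Hence there are $k,C>0$ such that

$$\ell(u)+|f(\pm u)|\le(1+u)\ell(u)\le C\big(1+\Phi(ku)^\varepsilon\big)\qquad\text{for all }u>0.\tag{10}$$

With $\lambda=1/k$ this gives $\ell(\lambda\alpha(t))\le C(1+t^{-a\varepsilon})$, which proves (2).

Now let $v$ be a mild solution on $[0,T)$, and let $T_1<T$. The functional $\varphi\mapsto\int\Phi(k|\varphi|)$ is locally bounded on $M_\Phi$. Indeed, convexity gives

$$2\int\Phi(k|\varphi|)\le1+\int\Phi(2k|\psi|)\qquad\text{if }\|\varphi-\psi\|_\Phi\le\frac1{2k}.$$

It is therefore bounded by some $B$ on the compact set $v([0,T_1])$. Use (10), then (4) for the function $u^{1/\varepsilon}$, then (3). For $0<s<t\le T_1$ this gives

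$$S_{t-s}|f(v(s))|\le C+C\big(S_{t-s}\Phi(k|v(s)|)\big)^\varepsilon\le C+C(\kappa B)^\varepsilon(t-s)^{-a\varepsilon}.$$

Since $a\varepsilon<1$, (1) yields $|v(t)|\le\kappa\alpha(t)\|v_0\|_\Phi+C'$ a.e. for $t\le T_1$. So $v$ is bounded mild.

**(c)** The hypotheses and (a) give $I_0<\infty$ for $\lambda\le\min\{\lambda_0,1/k\}$. They also give $\ell(0+)=0$. By dominated convergence, $I_0\to0$ as $\lambda\to0$.

### Nonexistence

By (9), $f(u)\ge cu^4$ for large $u$, with $c>0$. Thus $F$ is a decreasing bijection of $(0,\infty)$, and

$$F(u)\le f(u)^{-1/2}\int_u^\infty f(s)^{-1/2}\,ds\le f(u)^{-1/2}\qquad\text{for large }u.\tag{11}$$

Fix $\zeta\in C_c^\infty(B_1)$ with $0\le\zeta\le1=\zeta(0)$. For $0<r\le1$, the function $\psi=\zeta(\cdot/r)$ satisfies $\|H\psi\|_\infty\le Cr^{-2}$. So (5) gives

$$S_t\chi_{B_r}(0)\ge1-C_0\,t\,r^{-2\beta}\qquad(0<r\le1).\tag{12}$$

**Lemma 2.** *If $u_0\ge0$ has a nonnegative integral solution $u$ on $(0,T)$, then $S_tu_0(0)\le F^{-1}(t)$ for a.e. $t\in(0,T)$.*

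*Proof.* Fix $(x,t)$ at which the right side of (1) is finite. The function

$$V(s)=S_tu_0(x)+\int_0^s\big[S_{t-\sigma}f(u(\sigma))\big](x)\,d\sigma$$

is absolutely continuous on $[0,t]$. By (1) and Tonelli's theorem, $V(s)=[S_{t-s}u(s)](x)$ for a.e. $s$. Hence (4), applied to $f$, gives $V'\ge f(V)$ a.e. If $V(0)>0$, then

$$t\le\int_0^t\frac{V'}{f(V)}\,ds\le F(V(0)).$$

So for a.e. $t$ we have $S_tu_0\le F^{-1}(t)$ a.e. in $\mathbb R^d$. By Fatou's lemma and the continuity of Mehler's kernel, $S_tu_0$ is lower semicontinuous. The inequality therefore holds at every $x$. ∎

**(b)** Put $h(x)=f^{-1}(|x|^{-5})\chi_{B_1}(x)$ and $u_0=2h$. By (9), $\Phi\lesssim f\lesssim f^{1/10}$. Hence $\Phi(u/k)\le C+f(u)^{1/10}$ for some $k,C>0$ and all $u\ge0$. It follows that

$$\Phi(h/k)\le(C+|x|^{-1/2})\chi_{B_1}\in L^1,$$

so $u_0\in L_\Phi$.

For small $t$, put $r=(2C_0t)^{1/(2\beta)}$. By (12), $S_tu_0(0)\ge f^{-1}(r^{-5})$. If a nonnegative solution existed, Lemma 2 and (11) would give

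$$t\le F\big(f^{-1}(r^{-5})\big)\le r^{5/2}=(2C_0t)^{5/(4\beta)}$$

for a.e. small $t$. This is impossible, since $5/(4\beta)>1$.

**(d)** Since $fF>0$ and $(fF)'=f'F-1$, the limit of $f'F$ is at least $1$. Choose $\theta\in(0,1)$ with $\gamma c_\theta^{1/\theta}<1$. Then

$$(F^\theta)''=\theta F^{\theta-2}f^{-2}\,(f'F-1+\theta)>0\qquad\text{for large arguments}.$$

Put $h=F^{-1}(\gamma|x|^{2\beta})\chi_{B_r}$. Fix $r\le1$ so small that $h\le u_0$ and $F^\theta$ is convex on $[F^{-1}(\gamma r^{2\beta}),\infty)$.

Suppose that a nonnegative solution exists, and let $t\to0$ through the times given by Lemma 2. Put $w=S_th(0)\le F^{-1}(t)$ and $\mu=S_t\chi_{B_r}(0)\le1$. By (12), $\mu=1-O(t)$. Jensen's inequality for the probability measure $\mu^{-1}K_t(0,y)\chi_{B_r}(y)\,dy$, together with (3), gives

$$F(w/\mu)^\theta\le\frac1\mu\int(\gamma|y|^{2\beta})^\theta p_t(y)\,dy=\frac{c_\theta(\gamma t)^\theta}\mu.$$

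In particular $w\to\infty$, so $w/f(w)\to0$. Therefore

$$t\le F(w)\le F(w/\mu)+\Big(\frac1\mu-1\Big)\frac w{f(w)}\le\big(\gamma c_\theta^{1/\theta}+o(1)\big)\,t,$$

which contradicts the choice of $\theta$. ∎
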